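# Nearly Kähler fillings of (2,3,5)-distributions: classification at infinity and complete fillings for rolling spheres

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $\epsilon=\pm1$. An *NK structure* is a pseudo-Riemannian metric $g$ with an endomorphism $J$ such that
$$J^2=-\epsilon,\qquad g(J\cdot,J\cdot)=\epsilon g,\qquad (\nabla_vJ)v=0 .$$
It is nearly Kähler for $\epsilon=1$ and nearly para-Kähler for $\epsilon=-1$. We do not assume $\nabla J\ne0$.

We say that $(M,g)$ has *conformal infinity* $\Sigma$ if $M$ is the interior of a connected manifold with boundary $\Sigma\neq\emptyset$ and, for a defining function $r$, the metric $\bar g=r^2g$ extends smoothly and nondegenerately, with $|dr|^2_{\bar g}\ne0$ on $\Sigma$. Compactness is not required. If $\dim M=6$ and $\operatorname{Ric}=5\epsilon g$, there is a Fefferman–Graham normal form
$$g=\frac{-\epsilon\,dr^2+h_r}{r^2},\qquad h_r=h_0+\epsilon r^2h_2+r^4h_4+r^5\kappa+O(r^6).\tag{1}$$
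We call $\kappa$ the *Neumann tensor*, and raise its indices with $h_0$.

### What was known

Gover, Panai and Willse [GPW], building on Graham and Willse [GW], proved the following.

- If the projective structure of a complete NK 6-manifold with $|\nabla J|^2\neq0$ extends smoothly to a boundary, then that boundary carries an oriented $(2,3,5)$-distribution.
- A projective $G_2^*$ holonomy reduction splits a 6-manifold into a nearly Kähler part and a nearly para-Kähler part, separated by such a distribution.
- Every oriented real-analytic $(2,3,5)$-distribution arises in this way on a collar.

Their metrics have the form (1) with $h_r$ smooth in $r^2$ [GPW, §6.3], so $\kappa=0$. They remark that these structures depend on one function of five variables, while general NK structures depend on two.

Later, Čap, Gover, Graham and Hammerl [CGGH] identified conformal and ambient holonomy, again for $\kappa=0$. Anderson, Leistner and Nurowski [ALN] found $G_2^*$ ambient metrics with $\kappa\ne0$ within a special explicit family. I know of no previous classification allowing $\kappa\neq0$, and of no previous complete, conformally compact NK filling of a non-flat distribution on a closed 5-manifold.

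### What is new

**Theorem A.** *Let $(M^{2m},g,J)$, $m\geq2$, be an NK manifold with conformal infinity $\Sigma$. Then $m=3$ and $|\nabla J|^2\ne0$. After multiplying $g$ by a nonzero constant, $\operatorname{Ric}=5\epsilon g$, and $g$ has signature $(2,4)$ if $\epsilon=1$ and $(3,3)$ if $\epsilon=-1$. The boundary carries a canonical oriented $(2,3,5)$-distribution $D$, the class $[h_0]$ is Nurowski's conformal structure $c_D$, and $\kappa$ is a section of $S^2D$.*

Compared with [GPW, Theorem 1.2], the dimension is now a conclusion, and the boundary hypothesis is strictly weaker. From now on, NK metrics are normalized by $\operatorname{Ric}=5\epsilon g$.

**Theorem B.** *Let $\Sigma$ be a connected real-analytic 5-manifold.*

1. *For each $\epsilon$, germs of real-analytic NK structures with conformal infinity $\Sigma$, up to diffeomorphisms fixing $\Sigma$ pointwise, correspond bijectively to real-analytic pairs $(D,\kappa)$. Here $D$ is an oriented $(2,3,5)$-distribution and $\kappa$ is a divergence-free section of $S^2D$.*
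2. *For every $D$, one of the three components of $\kappa$ can locally be any analytic function of five variables.*
3. *If $\kappa$ has rank two somewhere, the metric cone has holonomy exactly $G_2^*$.*
4. *The fillings of $(D,\kappa_+)$ with $\epsilon=1$ and of $(D,\kappa_-)$ with $\epsilon=-1$ glue to a $C^{1,1/2}$ projective structure with a parallel split tractor cross product and zero locus $(\Sigma,D)$. In the collar coordinates it is $C^2$ only if $\kappa_+=\kappa_-=0$.*

The existence theorem of [GPW] is the case $\kappa=0$. Part 2 supplies the missing function of five variables.

Let $D_\lambda$ be the distribution describing two spheres with ratio of radii $\lambda>1$ rolling without slipping or twisting, lifted to the double cover $S^2\times S^3$ of the configuration space. It is flat only for $\lambda=3$ [BM].

**Theorem C.** *For every $\lambda>1$, $(S^2\times S^3,D_\lambda)$ is the conformal infinity of a geodesically complete nearly Kähler structure on $S^2\times\mathbb R^4$, and of a geodesically complete nearly para-Kähler structure on $\mathbb R^3\times S^3$. These are the two open curved orbits of a $C^{1,1/2}$ projective structure on $S^6$ with a parallel split tractor cross product. If $\lambda\neq3$, both Neumann tensors have rank two everywhere. Hence both cones, and the projective structure, have holonomy exactly $G_2^*$.*

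So for $\lambda\ne3$ these complete fillings lie outside the class $\kappa=0$. I do not treat existence for non-analytic $D$, or uniqueness in Theorem C.

## 2. Results quoted

The *cone* over $g$ is $\tilde g=\epsilon\,dR^2+R^2g$, with Euler field $X=R\partial_R$. We identify a cross product $\times$ with its 3-form $\Phi$.

**(F1)** In every dimension, the curvature of an NK structure satisfies Gray's identity
$$\mathrm{Rm}(S,T,U,V)-\epsilon\,\mathrm{Rm}(S,T,JU,JV)=\pm g((\nabla_SJ)T,(\nabla_UJ)V),$$
and $|\nabla J|^2$ is constant. In dimension 6, $|\nabla J|^2\ne0$ implies that $g$ is Einstein with nonzero constant. When $\operatorname{Ric}=5\epsilon g$, such structures $J$ correspond to parallel cross products on the cone, by $Jv=-X\times v$ at $R=1$. See [GPW, §§3–5] and the references there.

**(F2)** Oriented $(2,3,5)$-distributions on $\Sigma$ correspond to conformal structures with a parallel cross product compatible with the tractor metric. The conformal structure is $c_D$, and $D=\{v\in T\Sigma:X\times v=0\}$ is totally null [N; HS; GPW, §5.3].

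**(F3)** Each representative $h_0$ determines unique coordinates (1). The tensors $h_2,h_4$ depend only on $h_0$, and $h_2$ is its Schouten tensor. The tensor $\kappa$ is trace-free and divergence-free, and becomes $\Omega^{-3}\kappa$ when $h_0$ becomes $\Omega^2h_0$. The pair $(h_0,\kappa)$ determines the Taylor series of $h_r$, which is even if $\kappa=0$. Every such analytic pair comes from an analytic Einstein metric [FG, Chapters 3–4; K].

**(F4)** A stable 3-form in dimension 7 is parallel for its metric if it is closed and coclosed [B].

We also use two classical theorems on analytic ODEs.

*Briot–Bouquet.* Suppose $F(0,V_0,c)=0$ and $\partial_VF(0,V_0,c)$ has no positive eigenvalue. Then $sV'=F(s^2,V,c)$, $V(0)=V_0$, has a unique solution analytic in $s^2$, and it depends analytically on $c$.

*Poincaré.* A nonresonant sink is analytically linearizable.

## 3. Proofs of Theorems A and B

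### The cone connection at infinity

In (1), put $\rho=\epsilon r^2/2$ and $t=R/r$. Then
$$\tilde g=2\rho\,dt^2+2t\,dt\,d\rho+t^2h_r .$$
Restrict the tangent bundle to $t=1$. This gives $\mathcal T=\mathbb RX\oplus T\Sigma\oplus\mathbb RY$, where $Y=\partial_\rho$. With $S=\frac12\partial_\rho h_r$ and $v,w$ tangent to $\Sigma$, the connection is
$$\begin{gathered}\nabla_vX=v,\quad \nabla_vY=Sv,\quad \nabla_vw=\nabla^{h_r}_vw-S(v,w)X-(h_r-2\rho S)(v,w)Y,\\ \nabla_\rho X=Y,\quad\nabla_\rho Y=0,\quad\nabla_\rho w=Sw.\end{gathered}\tag{2}$$
By (1),
$$S=h_2+2\epsilon r^2h_4+\tfrac52\epsilon r^3\kappa+O(r^4).\tag{3}$$
So (2) is smooth in $r$ up to $\Sigma$, where it restricts to the normal conformal tractor connection.

Write $X\wedge v$ for the endomorphism $\tilde g(X,\cdot)v-\tilde g(v,\cdot)X$. Since $\nabla_r=\epsilon r\nabla_\rho$, radial parallel transport from $\Sigma$ is even in $r$ modulo $O(r^5)$. Hence (2) and (3) show:

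$(*)$ *In a radially parallel frame, the coefficient of $r^3$ in the connection matrix of $\nabla_v$ is $\frac52\epsilon\,X\wedge\kappa v$.*

For $\kappa=0$, the next lemma is the five-dimensional case of the extension theorem of [GW]. Related conditions on even-dimensional boundaries appear in [GW, §4] and [LL].

**Lemma 1.** *Let $\Phi_0$ be a parallel tractor tensor on $\Sigma$, and let $\Phi$ be its radially parallel extension. Then $\nabla\Phi=O(r^\infty)$ if and only if $(X\wedge\kappa v)\cdot\Phi_0=0$ for all $v\in T\Sigma$.*

*Proof.* Put $\chi=\nabla\Phi$. Then $\chi(\partial_r)=0$ and $\chi=O(r)$. By $(*)$, the coefficient of $r^3$ in $\chi(v)$ is $\frac52\epsilon(X\wedge\kappa v)\cdot\Phi_0$. This proves necessity.

The curvature $F$ of $\mathcal T$ is the Weyl tensor of the Einstein metric $g$, which is trace-free and divergence-free. So $F$ satisfies the Yang–Mills equation for $g$. In terms of $\bar g$, this reads $\bar\nabla^a(r^{-2}F_{ab})=0$. Since $d^\nabla\chi=F\cdot\Phi$, we obtain
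$$r^2\,\bar\nabla^a\big(r^{-2}(d^\nabla\chi)_{ab}\big)=\bar g^{ac}F_{ab}\cdot\chi_c .$$
Suppose $\chi=r^k\chi^{(k)}+O(r^{k+1})$ with $k\ge1$, and take $b$ tangential. The right side is $O(r^k)$. The left side is
$$-\epsilon k(k-3)r^{k-2}\chi^{(k)}_b+O(r^{k-1}).$$
So the first nonzero Taylor coefficient of $\chi$ can occur only at $k=3$. This proves sufficiency. ∎

For a split cross product, $\mathfrak g_2^*$ is the kernel of $\times:\Lambda^2\mathcal T\to\mathcal T$. By (F2), the condition of Lemma 1 therefore becomes
$$X\times\kappa v=0\ \text{ for all }v,\qquad\text{that is,}\qquad \kappa\in S^2D.\tag{4}$$

### Proof of Theorem A

By the conformal change formula, the curvature operator of $g$ on $\Lambda^2TM$ is $-|dr|^2_{\bar g}\,\mathrm{Id}+O(r)$. Choose a point near $\Sigma$ where it is invertible.

Split the complexified tangent space into the null eigenspaces $T^\pm$ of $J$. Since $\nabla_vJ$ anticommutes with $J$, the 3-form $g((\nabla_\cdot J)\cdot,\cdot)$ equals $\psi^++\psi^-$ with $\psi^\pm\in\Lambda^3(T^\pm)^*$.

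On $\Lambda^2T^\pm$, the map $\Lambda^2J$ acts as $-\epsilon$. Suppose $\alpha\in\Lambda^2T^\pm$ and $\iota_\alpha\psi^\pm=0$. Then Gray's identity gives $2\,\mathrm{Rm}(\cdot,\alpha)=0$, so $\alpha=0$. Thus contraction with $\psi^\pm$ is an injection $\Lambda^2T^\pm\to(T^\pm)^*$.

It follows that $\binom m2\le m$ and $\psi^\pm\ne0$, so $m=3$. Now $\psi^+$ and $\psi^-$ are volume forms on dual spaces, so $|\nabla J|^2\neq0$.

By (F1), we can normalize $g$, and $\mathcal T$ has a parallel cross product over $M$. The connection (2) is smooth up to $\Sigma$, so the cross product extends by parallel transport. The tractor metric on $\Sigma$ is indefinite, hence of signature $(3,4)$. This gives the signature of $g$. Finally, (F2) gives $D$, and Lemma 1 gives (4). ∎

### Proof of Theorem B

**1.** Theorem A and (F3) assign a pair $(D,\kappa)$ to each structure. The pair determines $g$ by (F3). It determines $\Phi_0$, and hence $J$, by (F2).

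Conversely, let $(D,\kappa)$ be given. Since $D$ is null, $\kappa$ is trace-free. So (F3) gives an analytic Einstein metric. By Lemma 1, (4) and analyticity, $\Phi_0$ has a parallel extension. Then (F1) gives $J$.

**2.** For $v\in\Gamma(D)$, differentiate $X\times v=0$ along $v$. By (2), $X\times\nabla^{h_0}_vv=0$. Hence the divergence maps $\Gamma(S^2D)$ into $\Gamma(D)$. In a local frame $v_1,v_2$ of $D$, the equation $\operatorname{div}\kappa=0$ thus reduces to
$$v_1\kappa^{11}+v_2\kappa^{12}+\dots=0,\qquad v_1\kappa^{12}+v_2\kappa^{22}+\dots=0,$$
where the dots are linear terms of order zero. For any analytic $\kappa^{22}$, this is a Cauchy–Kovalevskaya system for $\kappa^{11},\kappa^{12}$.

**3.** Let $\mathfrak h$ be the parallel bundle of holonomy algebras, extended to $\Sigma$. In a radially parallel frame, $\mathfrak h$ is independent of $r$. It contains $F(\partial_r,v)$, which is the $r$-derivative of the connection matrix. By $(*)$, $X\wedge D\subset\mathfrak h$ on the open set where $\kappa$ has rank two.

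Over this set, consider the Cartan bundle of $D$, consisting of tractor frames adapted to $\Phi_0$ and the ray of $X$. In these frames, $X\wedge D$ is a fixed nonzero subspace $V\subset\mathfrak g_2^*$. Flowing for unit time along the vector field on which the Cartan connection has constant value $E$ conjugates $\mathfrak h$ by $\exp(-E)$.

So, in a fixed frame, $\mathfrak h\supset\operatorname{Ad}(\exp E)V$ for all small $E\in\mathfrak g_2^*$. By analyticity, $\mathfrak h$ contains the ideal generated by $V$, which is $\mathfrak g_2^*$.

**4.** Use the same $h_0$ on both sides, and glue with the coordinate $\rho=\epsilon r^2/2$. By (1),
$$h=h_0+2\rho h_2+4\rho^2h_4+|2\rho|^{5/2}\kappa_\pm+\cdots$$
is $C^{2,1/2}$. So (2) is $C^{1,1/2}$. The two parallel cross products agree on $\Sigma$ by (F2), so they join to a parallel cross product.

Dropping the $X$-components in (2) gives a torsion-free connection on the collar. Its unparametrized geodesics are the projections of cone geodesics, so off $\Sigma$ they are those of the two NK metrics. Since $\tilde g$ is Ricci-flat, (2) is its normal projective tractor connection. This holds off $\Sigma$ by [GPW, §6.2], and across $\Sigma$ by continuity. The zero locus of $\tilde g(X,X)=2\rho$ is $\Sigma$.

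The trace-free part of the endomorphism $S$ is unaffected by projective changes of connection. By (3), it is not $C^2$ in $\rho$ unless $\kappa_\pm=0$. ∎

## 4. Invariant NK structures

We use an indefinite version of the cohomogeneity-one ansatz of Foscolo and Haskins [FH]; see also Podestà and Spiro [PS]. The local solutions below are analogues of the two Riemannian families in [FH]. We derive everything needed.

### The ansatz

For unit quaternions $q_1,q_2$, write
$$\bar q_1dq_1=-\tfrac12(\sigma_3\mathbf i+\sigma_1\mathbf j+\sigma_2\mathbf k),$$
and define $\tau_i$ likewise from $q_2$. We often omit wedge signs. Then $d\sigma_1=\sigma_{23}$ cyclically, and similarly for $\tau$.

The map $(x,y)=(q_1\mathbf i\bar q_1,\ q_2\bar q_1)$ identifies $\Sigma=Sp(1)^2/U(1)$ with $S^2\times S^3$. The rolling distribution is
$$D_\lambda=\{\tau_1=\lambda\sigma_1,\ \tau_2=\lambda\sigma_2,\ \tau_3=\sigma_3\}.$$
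Define invariant forms on $\Sigma$ by $3\theta=\tau_3-\sigma_3$ and
$$6\omega_0=\sigma_{12}+\tau_{12},\quad 6\omega_1=\sigma_{12}-\tau_{12},\quad6\omega_2=\sigma_2\tau_1-\sigma_1\tau_2,\quad6\omega_3=-\sigma_1\tau_1-\sigma_2\tau_2.$$
Then
$$d\theta=-2\omega_1,\quad d\omega_0=0,\quad d\omega_2=3\theta\omega_3,\quad d\omega_3=-3\theta\omega_2 .$$
Distinct $\omega_i$ have zero product, and $-\omega_0^2=\omega_1^2=\omega_2^2=\omega_3^2=:\nu$.

We need one algebraic fact. On $\mathbb R^3\oplus H^4$, let $e^i$ be a coframe of $\mathbb R^3$. Let $\beta_i\in\Lambda^2H^*$ satisfy $\beta_i\beta_j=2\epsilon_i\delta_{ij}\mu$, where $\mu\ne0$ and $(\epsilon_i)=(\epsilon,-\epsilon,-1)$. Then $\Phi=e^{123}+\sum e^i\beta_i$ is stable, with volume form $e^{123}\mu$ and metric $\sum\epsilon_i(e^i)^2+g_H$, where
$$g_H(v,v)\mu=-\iota_v\beta_1\wedge\iota_v\beta_2\wedge\beta_3,\qquad *\Phi=\mu+\sum_{\rm cyclic}\epsilon_ie^{jk}\beta_i.\tag{5}$$
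To see this, complexify and replace $(e^i,\beta_i)$ by $(c_ie^i,\beta_i/c_i)$, with $c_i^2=\epsilon_i$ and $c_1c_2c_3=1$. Since $SL_4(\mathbb C)\to SO_6(\mathbb C)$ is onto, a choice of basis reduces the claims to the standard $G_2$ formulas.

Let $\ell,z>0$ be functions of $s>0$. Let $u=\sum_{i=0}^2u_i(s)\omega_i$ and $w=\sum_{i=0}^2w_i(s)\omega_i$, and define $\langle u,w\rangle$ by $u\wedge w=\langle u,w\rangle\nu$. Take
$$(e^i)=(dR,\ R\,ds,\ \epsilon R\ell\theta),\qquad(\beta_i)=R^2(u,\ w/\ell,\ \epsilon\ell z\,\omega_3),\qquad\mu=-\tfrac12R^4\ell^2z^2\nu .$$
With $\omega=\epsilon\ell\,ds\,\theta+u$, this gives
$$\Phi=R^2dR\,\omega+R^3(\ell^{-1}ds\,w+\ell^2z\,\theta\omega_3),$$
$$*\Phi=R^3dR\,(\theta w-\epsilon\ell z\,ds\,\omega_3)+R^4(\ell\,ds\,\theta\,u-\tfrac12\ell^2z^2\nu).$$
Both forms are closed if
$$u_2=\ell^2z,\quad w_1=\ell^2z^2,\quad u'=3w/\ell-2\epsilon\ell\,\omega_1,\quad w'=4\ell u+3\epsilon\ell z\,\omega_2.\tag{6}$$
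In that case $\Phi=\frac13d(R^3\omega)$.

The conditions on the $\beta_i$ amount to the vanishing of
$$I_1=\langle u,u\rangle+\epsilon w_1,\qquad I_2=\langle u,w\rangle,\qquad I_3=\langle w,w\rangle-\epsilon u_2^2 .$$
Equations (6) imply
$$I_1'=6I_2/\ell,\qquad I_2'=4\ell I_1+3I_3/\ell,\qquad I_3'=8\ell I_2.\tag{7}$$
By (F4) and (F1), a solution of (6) with $I=0$ gives an NK structure with metric
$$g=-\epsilon\,ds^2-\ell^2\theta^2+g_H .$$

Put
$$N=\frac{\ell'}\ell,\quad P=\frac{z'}z,\quad \xi=\frac\epsilon{\ell^2},\quad\eta=\frac\epsilon{z^2},\quad K=\frac{N+P}2,\quad L=\frac{2N+P}3 .$$
The $\omega_1$- and $\omega_2$-components of (6) are equivalent to $u_1=K\ell z^2$, $w_2=L\ell^3z$ and
$$K'=3-2\eta-6K^2+3KL,\qquad L'=4+3\xi-6L^2+2KL.\tag{8}$$
In terms of $N$ and $P$, (8) is
$$N'=6+9\xi+4\eta-5N^2-2NP+P^2,\qquad P'=-9\xi-8\eta+4N^2-NP-3P^2.\tag{9}$$
The remaining components are linear: $u_0'=3w_0/\ell$ and $w_0'=4\ell u_0$.

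### Closing at $s=0$

Regard $(0,\infty)\times\Sigma$ as a subset of $M_+=S^2\times\mathbb R^4$ through $(x,sy)$, and of $M_-=\mathbb R^3\times S^3$ through $(sx,y)$.

**Lemma 2.** *For each $a>0$, (9) has an analytic solution near $s=0$ with*
$$\ell=\tfrac32s+O(s^3),\quad z=a+O(s^2)\qquad(\epsilon=1),$$
$$\ell=a+O(s^2),\quad z=2s+O(s^3)\qquad(\epsilon=-1).$$
*For as long as it exists, it defines an analytic NK structure on the corresponding part of $M_\epsilon$, including $s=0$.*

*Proof.* Put $c=a^{-2}$, $n=sN$ and $p=sP$. For $\epsilon=1$, use the unknowns $(\ell/s,z/a,n,p)$ with initial value $(\frac32,1,1,0)$. For $\epsilon=-1$, use $(z/s,\ell/a,n,p)$ with initial value $(2,1,0,1)$. In both cases the system has the form $sV'=F(s^2,V,c)$.

The second unknown contributes a zero column to the linearization. Using the logarithm of the first unknown, the remaining blocks are
$$\begin{pmatrix}0&1&0\\-8&-9&-2\\8&8&0\end{pmatrix},\qquad\begin{pmatrix}0&0&1\\2&-1&2\\-4&-1&-5\end{pmatrix}.$$
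Their eigenvalues are $-1,-4,-4$ and $-1,-2,-3$. Briot–Bouquet gives solutions analytic in $(s^2,c)$, including at $c=0$.

For $\epsilon=1$, take the even analytic solution $(u_0,w_0)$ with $u_0(0)=u_1(0)=\frac34a^2$ and $w_0(0)=0$, again by Briot–Bouquet. Then $I(0)=0$. The residue matrix of (7) at $s=0$ is nilpotent, so all Taylor coefficients of $I$ vanish. The $u_i$ are even, and (6) gives
$$u_2=O(s^2),\qquad u_0-u_1=\tfrac32s^2+O(s^4).$$

For $\epsilon=-1$, take $u_0(0)=0$ and $w_0(0)=w_2(0)=\frac23a^3$. Then $I(0)=0$ and (7) is regular, so $I=0$. The $u_i$ are odd, and
$$u_1=2as+O(s^3),\qquad u_0-u_2=O(s^3).$$
In both cases the linear equations give $u_0>0$ for $s>0$.

Put $\delta_i=\sigma_i-\tau_i$ and $\zeta=\sigma_1\delta_2-\sigma_2\delta_1$. Then
$$6\omega=-2\epsilon\ell\,ds\,\delta_3+2(u_0-u_2)\sigma_{12}+(u_0-u_1)\delta_1\delta_2+(u_1+u_2-u_0)\zeta .$$
With $\gamma=2\bar y\,dy$ and the Euclidean product on $\operatorname{Im}\mathbb H$,
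$$\delta_3=x\cdot\gamma,\qquad\zeta=dx\cdot\gamma,\qquad\delta_1\delta_2=-x\cdot d\gamma .$$
Also $\sigma_{12}$ is the area form of $S^2$. Hence the following forms are analytic.

- On $M_+$: $\ \sigma_{12},\ s\,ds,\ s^2\delta_3,\ s^2\zeta,\ s^4\delta_1\delta_2$, and $x\cdot d(s^2\gamma)=2s\,ds\,\delta_3-s^2\delta_1\delta_2$.
- On $M_-$: $\ s^3\sigma_{12},\ s\,ds,\ s\delta_3,\ s\delta_1\delta_2$, and $d(sx)\cdot\gamma=ds\,\delta_3+s\zeta$.

The expansions above now show that $\omega$, and hence $\Phi$, extends analytically across $s=0$.

The volume form of $\Phi$ is a constant multiple of $R^6\ell^3z^2\,dR\,ds\,\theta\,\nu$. The factor $\ell^3z^2$ vanishes to order exactly 3 on $M_+$ and exactly 2 on $M_-$, matching polar coordinates. So the volume form has a nonzero limit, and $\Phi$ is stable at $s=0$. The equations hold there by continuity. ∎

Direct substitution gives four explicit solutions.

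| $\epsilon$ | $a$ | $\ell$ | $z$ |
|---|---|---|---|
| $1$ | $1$ | $\frac3{2\sqrt2}\sinh(\sqrt2s)$ | $1$ |
| $1$ | $2$ | $\frac32\sinh s$ | $2\cosh s$ |
| $-1$ | $1$ | $1$ | $\frac2{\sqrt3}\sinh(\sqrt3s)$ |
| $-1$ | $\frac32$ | $\frac32\cosh s$ | $2\sinh s$ |

We call the second and fourth the *model solutions*.

## 5. Global analysis

From now on $a>1$, so $0<c<1$. Lemmas 3 and 4 also cover $c=0$. In that case, replace $z$ by $z/a$ and set $\eta=0$ if $\epsilon=1$, and replace $\ell$ by $\ell/a$ and set $\xi=0$ if $\epsilon=-1$.

Define
$$\Delta=N-P,\qquad A=(N+P)^2-4+4\eta,\qquad B=9+9\xi-(2N+P)^2 .$$
Differentiating with (9) gives
$$A'=4\Delta-(2N+4P)A,\quad B'=6\Delta-(6N+2P)B,\quad\Delta'=3A+2B-(4N+3P)\Delta.\tag{10}$$
So $\ell^8z^6(AB-\Delta^2)$ is constant. It tends to zero as $s\to0$, and therefore
$$AB=\Delta^2.\tag{11}$$
Equations (9) and (10) also give
$$(\ell^6z^4N)'=\ell^6z^4\big[9(1+\xi)+(1+A)\big],\qquad\big(\ell^2z^4(1+A)\big)'=6\ell^2z^4N,\tag{12}$$
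$$(\ell^5z^4P)'=\ell^5z^4\big[8(1-\eta)+(1-B)\big],\qquad\big(\ell^6z^2(1-B)\big)'=8\ell^6z^2P.\tag{13}$$

**Lemma 3.** *The solution exists for all $s>0$. It satisfies $N,P>0$ and $\epsilon\Delta>0$, and $N,P\to1$ as $s\to\infty$.*

*Proof.* First consider small $s$. For $\epsilon=1$, we have $N\sim1/s$, $A\sim1/s^2$ and $P=O(s)$. Integrating (13) from $0$ gives, in turn,
$$1-B=O(s^2),\qquad P=\alpha s+O(s^3)\ \text{ with }\ \alpha=\tfrac43(1-c),\qquad1-B>0 .$$
For $\epsilon=-1$, we have $P\sim1/s$, $B\sim-1/s^2$ and $N=O(s)$. Integrating (12) gives
$$1+A=O(s^2),\qquad N=\alpha s+O(s^3)\ \text{ with }\ \alpha=\tfrac95(1-c),\qquad1+A>0 .$$

So $N$, $P$, $1+A$ and $1-B$ are initially positive. While they remain positive, $\ell$ and $z$ increase, so $1+\xi$ and $1-\eta$ are at least $1-c$. All four derivatives in (12) and (13) are then positive. Hence the four quantities stay positive.

Equation (8) now gives
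$$K'=3-2\eta-K(N+2P)\le3+2|\eta|-2K^2,$$
and $|\eta|$ is nonincreasing. Thus $N$ and $P$ are bounded on $s\ge s_0$ for any $s_0>0$, and the solution is global.

By (12) and (13), $N'\ge9(1-c)-CN$ and $P'\ge8(1-c)-CP$ for $s\geq1$ and some constant $C$. So $N$ and $P$ have positive lower bounds there, and $\xi,\eta\to0$.

Let $Q=\max(\limsup K,\limsup L)$. Choose times tending to infinity along which the relevant function tends to $Q$ and its derivative tends to $0$. Then (8) gives $6Q^2\le3+3Q^2$ or $6Q^2\le4+2Q^2$. Hence $Q\le1$. The same argument shows that the smaller of the two lower limits is at least $1$. So $K,L\to1$, and therefore $N,P\to1$.

Finally, $\epsilon\Delta>0$ initially. At a zero of $\Delta$ we would have $AB=0$ and $A/4+B/9=\xi+\eta$, which has sign $\epsilon$. Then $\epsilon\Delta'=\epsilon(3A+2B)>0$. This is impossible at a first zero. ∎

By (11) and the initial signs, $T=B/\Delta=\Delta/A$ is positive. Equations (9) and (10) become
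$$\begin{aligned}N'&=1-N^2+\Delta\,(T+T^{-1}-N-P),\\P'&=1-P^2-\Delta\,(T+2T^{-1}-2N-P),\\T'&=3-2T^2+(P-2N)T.\end{aligned}\tag{14}$$

**Lemma 4.** *Put $r=e^{-s}$. The functions $N,P,T$ are analytic in $r$ at $r=0$ and equal $1+O(r^2)$. The functions $r\ell$ and $rz$ are analytic and positive there. The map*
$$a\longmapsto b(a)=\lim_{s\to\infty}z/\ell$$
*sends $(1,\infty)$ onto $(0,\infty)$.*

*Proof.* Since $T>0$ and $P-2N\to-1$, the last equation of (14) gives $T\to1$. The linearization of (14) at $(1,1,1)$ is triangular, with eigenvalues $-2,-2,-5$. These are nonresonant. By Poincaré's theorem, $N,P,T$ are convergent power series in $r^2$ and $r^5$. Integration gives the assertion on $r\ell$ and $rz$.

We have
$$b=\frac{z(1)}{\ell(1)}\exp\Big(-\int_1^\infty\Delta\,ds\Big).$$
Convergence to a sink is locally uniformly exponential. So $a^{-\epsilon}b$ is a positive continuous function of $c\in[0,1)$. In particular, $b$ is continuous and $b^\epsilon\to\infty$ as $a\to\infty$.

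Since $\epsilon\Delta>0$, the function $(z/\ell)^\epsilon$ decreases. Thus $b^\epsilon\le(z/\ell)^\epsilon(s)$ for every $s$. Let $a\downarrow1$, and then let $s\to\infty$ in the explicit solutions with $a=1$. This gives $b^\epsilon\to0$ as $a\downarrow1$. Surjectivity follows. ∎

**Lemma 5.** *Unless the solution is a model solution, $N,P,T$ are not all even in $r$.*

*Proof.* Put $f_1=T-P$ and $f_2=T^{-1}-N$. Using $(N+f_2)(P+f_1)=1$, system (14) becomes
$$\begin{aligned}N'&=-N\Delta+(2N-P)f_1+Nf_2+f_1f_2,\\P'&=P\Delta+Pf_1+(3P-2N)f_2+f_1f_2,\\f_1'&=(N-4P-2f_1+2f_2)f_1+2Nf_2,\\f_2'&=Pf_1+(P-5N+f_1-3f_2)f_2.\end{aligned}\tag{15}$$
The constant $\alpha>0$ from the proof of Lemma 3 equals $1$ only for the model solutions. As $s\to0$, we have $T^\epsilon=s+O(s^3)$. With (15), this gives
$$f_1\sim(1-\alpha)s,\qquad f_2\sim\tfrac18\alpha(1-\alpha)s^3\qquad(\epsilon=1),$$
$$f_2\sim(1-\alpha)s,\qquad f_1\sim\tfrac27\alpha(1-\alpha)s^3\qquad(\epsilon=-1).$$
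Since $N,P>0$, the last two equations of (15) show that $f_1$ and $f_2$ keep this common nonzero sign for all $s$.

Define
$$W_+=Pf_1+(12P-14N+f_1)f_2,\qquad W_-=(7P-6N+f_2)f_1-2Nf_2,$$
and $Z=7\Delta+3f_1+3f_2$. Substitution of (15) gives the polynomial identities
$$\begin{aligned}W_+'+(12N-7P+3f_2)W_+&=-12\,\Delta f_2Z,\\W_-'+(5P+3f_2)W_-&=-60\,\Delta f_1f_2.\end{aligned}\tag{16}$$

We claim that the right side of the equation for $W_\epsilon$ never vanishes. For $\epsilon=-1$ this is clear. For $\epsilon=1$, first note that $P<1$. Indeed, at a first time with $P=1$, we would have $N>1$ and $B>0$, and (13) would give
$$P'=-B-8\eta-5(N-1)<0,$$
a contradiction. Hence
$$Z=4\Delta-6P+3(T+T^{-1})\ge4\Delta+6(1-P)>0,$$
which proves the claim.

Let $E>0$ be an integrating factor for the equation for $W_\epsilon$. As $s\to0$, $E$ is of order $s^{12}$ or $s^5$, while $W_\epsilon=O(s^2)$. So $EW_\epsilon\to0$. As $s\to\infty$, $r^5E$ has a positive limit, and the right side of (16) is $O(r^6)$.

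Integrating over $(0,\infty)$ shows that $r^{-5}W_\epsilon$ has a finite nonzero limit at $r=0$. So $W_\epsilon$ is not even in $r$. ∎

## 6. Proof of Theorem C

By Lemmas 2 and 3, each $a>1$ gives an analytic NK structure on all of $M_\epsilon$.

**Conformal infinity.** Recall that
$$u_1=K\ell z^2,\qquad u_2=\ell^2z,\qquad u_0=\sqrt{u_1^2+u_2^2+\epsilon\ell^2z^2}.$$
By Lemma 4, $r^3u=u^\infty+O(r^2)$ is analytic in $r$. Hence (6) gives $w/\ell-u=O(r^{-1})$. By (5), at $R=1$,
$$g_H(v,v)\,\nu=\frac{2\epsilon}{\ell z}\;\iota_vu\wedge\iota_v(w/\ell-u)\wedge\omega_3 .$$
So $r^2g_H$ is analytic at $r=0$. It is nondegenerate there, because its volume form is $-\frac12r^4\ell^2z^2\nu$. Thus $g$ has the form (1), with
$$h_r=-(r\ell)^2\theta^2+r^2g_H .$$

**The distribution.** At $t=1$,
$$\iota_X\Phi=r^3\omega=r^3u-r\ell\,d\rho\wedge\theta .$$
By (F2), $D=\ker\theta\cap\ker u^\infty$. The components of $u^\infty$ are proportional to $(\sqrt{1+b^2},\,b,\,1)$. So $u^\infty$ is a nonzero multiple of
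$$(\lambda\sigma_1-\tau_1)\wedge(\lambda\sigma_2-\tau_2),\qquad\lambda=b+\sqrt{1+b^2}.$$
Hence $D=D_\lambda$. By Lemma 4, every $\lambda>1$ occurs for each $\epsilon$. The model solutions have $b=\frac43$, and so $\lambda=3$.

**Completeness.** Let $V_1,\dots,V_6$ be the Killing fields of the $Sp(1)^2$-action. Along a geodesic with velocity $v$, the quantities $g(v,v)$ and $g(v,V_i)$ are constant.

The normal space of every orbit is definite. For $s>0$ it is spanned by $\partial_s$. At $s=0$ it is the factor $\mathbb R^4$ or $\mathbb R^3$, each direction of which is a limit of $\partial_s$. So
$$|g(v,v)|+\sum g(v,V_i)^2>0\qquad\text{for }v\ne0 .$$
By homogeneity and compactness, the velocity of the geodesic is bounded over $\{s\le1\}$.

For $s\ge1$, the $V_i$ span $T\Sigma$ and the inverse orbit metric $r^2h_r^{-1}$ is bounded. So the $\Sigma$-component of $v$, measured in a fixed Riemannian metric on $\Sigma$, is bounded. Its $g$-square is bounded too, and therefore so is $\dot s$.

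The geodesic thus has bounded speed for a complete Riemannian metric with a cylindrical end. Hence it exists for all time.

**The Neumann tensor.** Let $\lambda\ne3$, so that the solution is not a model solution. Suppose $\kappa=0$. By (F3), $h_r$ is even in $r$. Its $\theta^2$-coefficient and its determinant then show that $r\ell$ and $rz$ are even. So $N,P,T$ are even, contradicting Lemma 5.

Thus $\kappa\neq0$. It is an invariant section of $S^2D$, and the isotropy group $U(1)$ rotates $D$. So it has rank two everywhere, and Theorem B(3) gives holonomy $G_2^*$.

**Gluing.** Choose fillings $M_+$ and $M_-$ of the same $D_\lambda$. Their boundary metrics are invariant representatives of $c_{D_\lambda}$, so they agree after a constant rescaling of $r$. Replacing one $J$ by $-J$ if necessary makes the orientations of $D_\lambda$ agree. Theorem B(4) now gives the required projective structure on
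$$(S^2\times\overline{B^4})\cup_{S^2\times S^3}(\overline{B^3}\times S^3)=S^6 .$$
Its holonomy lies in $G_2^*$ and contains that of either cone. ∎
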